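\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newtheorem{knownlem}{Lemma}
\renewcommand{\theknownlem}{\Alph{knownlem}}

\begin{document}

\title[Powers of 2 and 3 in consecutive integers]{On the powers of 2 and 3 dividing a product of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2^a$ and $3^b$ be the exact powers of $2$ and $3$ dividing $N(N+1)$. We prove that
\[
	2^a3^b<N^{1.51}
\]
for all $N$ beyond an effectively computable bound. The previous effective exponent, due to Bennett, Filaseta and Trifonov, was $1.715$. We also obtain the exponent $3/2$ unless $N^{0.81}<2^a<N^{0.9}$. This is the exponent needed in the last open case $k=3$ of a conjecture of Ecklund, Eggleton, Erd\H{o}s and Selfridge on binomial coefficients. As a consequence, the counterexamples to that conjecture are effectively bounded outside one range for the power of $2$. The proof applies the hypergeometric method to a Hankel determinant of Pad\'e forms.
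\end{abstract}

\maketitle

\section{Introduction}

In 1892, Sylvester \cite{Sylvester} showed that for $n\geq 2k$ the binomial coefficient $\binom nk$ has a prime factor larger than $k$. In 1978, Ecklund, Eggleton, Erd\H{o}s and Selfridge \cite{EEES} studied whether these large primes make up most of the binomial coefficient. They wrote
\[
	\binom nk=UV,
\]
where the prime factors of $U$ are at most $k$ and those of $V$ exceed $k$. They proved that $U>V$ holds for only finitely many pairs $(n,k)$ with $n\geq 2k$, found nineteen such pairs, and conjectured that there are no others (see also \cite[B31]{Guy}). For $k=3$ their list consists of
\[
	n\in\{8,9,10,18,82,162\}.
\]
They proved the conjecture for $k\notin\{3,5,7\}$. For the remaining three values, finiteness came from a theorem of Mahler \cite{Mahler}, which gives no bound for $n$.

The cases $k=5$ and $k=7$ were settled in 2009 by Bennett, Filaseta and Trifonov \cite{BFT}. To describe the difficulty with $k=3$, let $[x]_p$ be the largest power of the prime $p$ dividing the positive integer $x$, and put $[x]=[x]_2[x]_3$. One needs an effective bound for the solutions of
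\begin{equation}\label{eq:target}
	[N(N+1)]\geq N^{3/2}.
\end{equation}
Trivially $[N(N+1)]\leq N(N+1)$, while Mahler's theorem gives $[N(N+1)]<N^{1+\eps}$ for all sufficiently large $N$, ineffectively. Linear forms in logarithms give effective bounds for general polynomials and sets of primes, but with an exponent only very slightly below the trivial one; see Gross and Vincent \cite{GV} and Bugeaud, Evertse and Gy\H{o}ry \cite{BEG}. As far as we know, the strongest effective result for the primes $2$ and $3$ is still the following one from \cite{BFT}.

\begin{knownthm}[Bennett, Filaseta and Trifonov]\label{thm:BFT}
Let $N>8$ and write $N(N+1)=2^a3^bw$ with non-negative integers $a,b,w$. Then $w\geq N^{0.285}$.
\end{knownthm}

This corresponds to the exponent $1.715$ in place of $3/2$. The proof uses the hypergeometric method of Thue and Siegel: Pad\'e approximations to $(1-z)^k$ are evaluated at a point supplied by the identity $9=8+1$. The same identity underlies the bounds of Beukers \cite{Beukers} and Zudilin \cite{Zudilin2007} for the fractional parts of $(3/2)^k$. The removal of common prime factors from such approximations goes back to Chudnovsky \cite{Chudnovsky}.

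In this paper we lower the effective exponent from $1.715$ to $1.51$, and we reach $3/2$ outside one range for the power of $2$. We start from the same identity and make two changes. First, we let the approximations depend on the relative size of the powers of $2$ and $3$, so that both cofactors are controlled at once. Second, we replace a single Pad\'e form by a Hankel determinant of such forms, whose order grows in proportion to their degree. Hankel determinants were used in irrationality proofs by B\'ezivin \cite{Bezivin} and Zudilin \cite{Zudilin2017}, and we follow the latter in obtaining non-vanishing from positivity and an upper bound from Heine's formula. Here the measure depends on the unknown solution, and the determinant is small at the three places $2$, $3$ and $\infty$.

The precise statements follow in the next section, together with a guide to the proofs (Table~\ref{tab:overview}).

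\section{Results and outline of the paper}\label{sec:results}

It costs nothing to replace $N+1$ by $N+d$, so let $d$ be a fixed positive integer. Our main results are the following two theorems.

\begin{thm}\label{thm:151}
There is an effectively computable constant $N_0$, depending only on $d$, such that
\[
	[N(N+d)]<N^{1.51}
\]
for all integers $N\geq N_0$.
\end{thm}

\begin{thm}\label{thm:window}
There is an effectively computable constant $N_0$, depending only on $d$, such that every integer $N\geq N_0$ with $[N(N+d)]\geq N^{3/2}$ satisfies
\[
	N^{0.81}<[N(N+d)]_2<N^{0.9}.
\]
\end{thm}

For large $N$, Theorem~\ref{thm:151} replaces the exponent $0.285$ in Theorem~\ref{thm:BFT} by $0.49$.

Both theorems come from one approximation result. It says that an integer of moderate size cannot be very close to $0$ in $\Z_3$ and very close to $d$ in $\Z_2$ at the same time. We call a pair of real numbers $(\sigma,\xi)$ \emph{admissible} if
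\[
	\sigma=1.5,\quad \xi\in[0.5,\,0.81]\cup[0.9,\,1]
	\qquad\text{or}\qquad
	\sigma=1.51,\quad \xi\in[0.82,\,0.9].
\]

\begin{prop}\label{prop:approx}
Let $C\geq1$. There is an effectively computable constant $N_1$, depending only on $d$ and $C$, with the following property. If $N\geq N_1$ and $(\sigma,\xi)$ is admissible, then there are no integers $M$ and $a,b\geq0$ such that
\[
	0<|M-d|\leq CN,\qquad 3^b\mid M,\qquad 2^a\mid M-d,\qquad
	3^b\geq \frac{N^{\sigma-\xi}}{C},\qquad 2^a\geq\frac{N^{\xi}}{C}.
\]
\end{prop}

To prove the proposition we attach a positive rational number $H$ to a supposed solution $M$. We bound the order of $H$ at every prime from below, which gives a lower bound for $\log H$. This contradicts an analytic upper bound.

The theorems have the following consequences.

\begin{cor}\label{cor:binom}
Write $\binom n3=UV$ with $U=\bigl[\binom n3\bigr]$. There is an effectively computable $n_0$ such that for $n\geq n_0$ we have $U<n^{1.51}$, and we have $U<V$ unless
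\[
	n^{0.8}<\left[\binom n3\right]_2<n^{0.91}.
\]
In particular, $U<V$ whenever $n\geq n_0$ and $\bigl[\binom n3\bigr]_3\geq\bigl[\binom n3\bigr]_2$.
\end{cor}

\begin{cor}\label{cor:pillai}
There is an effectively computable $c_0>0$, depending only on $d$, such that all integers $a,b\geq0$ and $x,y\geq1$ with $|2^ax-3^by|=d$ satisfy
\[
	xy\geq c_0\max\{2^ax,\,3^by\}^{0.49}.
\]
\end{cor}

\begin{table}[h]
\caption{Plan of the proofs}\label{tab:overview}
\begin{tabular}{cl}
\hline
Section & content\\ \hline
\ref{sec:det} & Define the determinant $H$ and show that $H>0$.\\
\ref{sec:23} & Show that $H$ is divisible by large powers of $2$ and $3$.\\
\ref{sec:denom} & Bound the denominator of $H$ at the primes $q\geq5$.\\
\ref{sec:upper} & Bound $H$ from above by means of Jacobi polynomials.\\
\ref{sec:proofProp} & Compare the bounds and obtain Proposition~\ref{prop:approx}.\\
\ref{sec:proofThm} & Deduce Theorems~\ref{thm:151} and~\ref{thm:window}.\\
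\ref{sec:proofCor} & Deduce Corollaries~\ref{cor:binom} and~\ref{cor:pillai}.\\ \hline
\end{tabular}
\end{table}

These results do not prove the conjecture of Ecklund, Eggleton, Erd\H{o}s and Selfridge. We did not find parameters that exclude \eqref{eq:target} in the range left by Theorem~\ref{thm:window}. Also, unlike Theorem~\ref{thm:BFT}, our results say nothing about small $N$: the constants $N_0$ and $n_0$ can be computed from the proofs, but we have not done so. The numerical part of the proof involves only square roots, logarithms and areas of polygons. The data are collected in the Appendix.

\section{Construction of the determinant}\label{sec:det}

The following notation is in force in Sections~\ref{sec:det}--\ref{sec:upper}. Let
\begin{equation}\label{eq:r}
	r\in\{16,20,24,27,30,31,37,43,46,49,53\},\qquad s=73-r.
\end{equation}
Let $C\geq1$ and $0<\alpha,\beta,\mu\leq200$ be real numbers, and let $m\geq2$ be an integer. We assume that $M$ and $a,b\geq 0$ are integers with
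\begin{equation}\label{eq:hyp}
	0<|M-d|\leq Ce^{\mu m},\quad 3^b\mid M,\quad 2^a\mid M-d,\quad
	3^b\geq \frac{e^{\alpha m}}{C},\quad 2^a\geq \frac{e^{\beta m}}{C}.
\end{equation}
All error terms refer to $m\to\infty$. They are effective and depend only on $d$ and $C$.

Put
\[
	F(u)=u^{rm}(u-1)^{sm+\eps}(u-9)^{20m},
\]
where $\eps\in\{0,1\}$ is chosen so that $(d-M)F(u)>0$ for $0<u<1$. For a polynomial $f$ we define
\begin{equation}\label{eq:L}
	\cL(f)=d\int_0^9 fF\,du-M\int_0^1 fF\,du
	      =d\int_1^9 fF\,du+(d-M)\int_0^1 fF\,du.
\end{equation}
The integrals of $F$ between its three zeros are the classical Pad\'e approximations belonging to $9=8+1$, and $\cL(1)$ is the number estimated in the usual hypergeometric method. We work instead with
\[
	H=\det\bigl(\cL(u^{i+j})\bigr)_{0\leq i,j<K},\qquad K=5m.
\]
Note that $H=\det(\cL(f_ig_j))$ for any monic polynomials $f_i$ and $g_j$ of degrees $i$ and $j$.

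\begin{lem}\label{lem:pos}
The number $H$ is rational and positive.
\end{lem}
\begin{proof}
Rationality is clear. We have $F>0$ on $(1,9)$ and $(d-M)F>0$ on $(0,1)$. By the second expression in \eqref{eq:L}, the functional $\cL$ is integration against a positive weight on $(0,9)$. Hence $H$ is the Gram determinant of linearly independent functions.
\end{proof}

Every integrand occurring in $H$ has degree less than $103m$. If $P\in\Z[u]$ has degree less than $103m$, then its integral between two integers has a denominator dividing $\operatorname{lcm}(1,\dots,103m)$. Thus for every prime $q$ such an integral $I$ satisfies
\begin{equation}\label{eq:lcm}
	\ord_q(I)\log q\geq-\log(103m).
\end{equation}

\section{Divisibility by $2$ and $3$}\label{sec:23}

We set $\alpha_0=(r+20)\log9$ and $\beta_0=(s+20)\log 8$, and we define
\begin{equation}\label{eq:G}
	G_r(\alpha,\beta)=\alpha+\beta-\frac{(\alpha-\alpha_0)^2}{20\log9}-\frac{(\beta-\beta_0)^2}{20\log8}.
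\end{equation}

\begin{lem}\label{lem:23}
We have
\[
	\ord_2(H)\log2+\ord_3(H)\log3\geq5m^2\,G_r(\alpha,\beta)-O(m\log m).
\]
\end{lem}
\begin{proof}
By the first expression in \eqref{eq:L} we have $H=\det(X+Y)$ with
\[
	X_{ij}=d\int_0^9u^{i+j}F\,du,\qquad Y_{ij}=-M\int_0^1u^{i+j}F\,du.
\]
The substitution $u=9z$ shows that $X_{ij}$ is $9^{(r+20)m+i+j}$ times the integral over $(0,1)$ of a polynomial with integer coefficients. Similarly, $Y_{ij}$ is $3^b$ times such an integral.

Now $\det(X+Y)$ is a signed sum of products of an $h\times h$ minor of $X$ and the complementary minor of $Y$, where $0\leq h\leq K$. The row and column indices of the first minor add up to at least $h(h-1)$. By \eqref{eq:hyp} and \eqref{eq:lcm} we get
\[
	\ord_3(H)\log3\geq\min_{0\leq h\leq K}\bigl((K-h)\alpha m+h\alpha_0m+h^2\log9\bigr)-O(m\log m).
\]
With $h=\theta K$, the expression in the minimum equals
\[
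	5m^2\bigl(\alpha-\theta(\alpha-\alpha_0)+5\theta^2\log9\bigr)
	\geq5m^2\left(\alpha-\frac{(\alpha-\alpha_0)^2}{20\log9}\right).
\]

For the prime $2$ we write $H=\det(\cL((u-1)^{i+j}))$ and use the second expression in \eqref{eq:L}. The substitution $u=1+8z$ extracts the factor $8^{(s+20)m+i+j}$ from the integral over $(1,9)$, and the other term has the factor $2^a$. The same argument then gives the corresponding bound with $\beta,\beta_0,\log 8$ in place of $\alpha,\alpha_0,\log9$.
\end{proof}

\section{Bounding the denominator}\label{sec:denom}

For a triple $(i,j,l)$ of non-negative integers put $k=i+j+l+1$ and
\[
	g_{ijl}(x)=\bigl(\min\{5,\,kx-98\}-(ix-r)_+-(jx-s)_+-(lx-20)_+\bigr)_+,
\]
where $y_+=\max\{y,0\}$. If $g_{ijl}(x)>0$, then $kx>98$. Moreover, the three subtracted terms add up to at least $(k-1)x-93$, so that $(k-1)x<98$. Thus functions with different values of $k$ are positive on disjoint sets.

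\begin{lem}\label{lem:oneprime}
Let $q$ be a prime with $q^2>103m$. Then for every triple $(i,j,l)$ we have
\[
	\ord_q(H)\geq-5m+m\,g_{ijl}(q/m)-1.
\]
If $q>103m$, then $\ord_q(H)\geq0$.
\end{lem}
\begin{proof}
By \eqref{eq:lcm}, we have $\ord_q\cL(f)\geq-1$ for all $f\in\Z[u]$ of degree at most $2K-2$, and $\ord_q\cL(f)\geq0$ if $q>103m$. This proves the last assertion. It also proves the first one, unless the integer $R=m\,g_{ijl}(q/m)-1$ is positive.

Assume that $R>0$. Let
\[
	\Omega(u)=u^{(iq-rm)_+}(u-1)^{(jq-sm)_+}(u-9)^{(lq-20m)_+},\qquad \nu=\deg\Omega.
\]
Then $R=\min\{K,\,kq-98m\}-\nu-1$. With $Q=u^i(u-1)^j(u-9)^l$ we can write
\[
	\Omega F=Q^qF_1,\qquad F_1\in\Z[u],\qquad \deg F_1\leq 93m+1+\nu-(k-1)q.
\]
For $0\leq h<R$ and $0\leq h'<K$ it follows that
\[
	\deg(u^{h+h'}F_1)\leq(kq-98m-\nu-2)+(5m-1)+93m+1+\nu-(k-1)q=q-2.
\]
Since $Q(u)^q\equiv Q(u^q)\pmod q$, the coefficient of $u^t$ in $u^{h+h'}\Omega F$ is divisible by $q$ whenever $q\mid t+1$. These are the only monomials whose integration produces a denominator divisible by $q$, and no denominator is divisible by $q^2$. Hence $\ord_q\cL(u^{h+h'}\Omega)\geq0$.

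We have $\nu+R\leq K$, so in the rows of the determinant we may replace $u^{\nu+h}$ by $u^h\Omega$ for $0\leq h<R$. These $R$ rows then have entries of order at least $0$, and the other $K-R$ rows have entries of order at least $-1$. Therefore $\ord_q(H)\geq R-K$.
\end{proof}

For each $r$, Table~\ref{tab:areas} in the Appendix lists some triples with distinct values $k\geq2$. It also gives a number $J_r$ which is a lower bound for the sum of the integrals $\int_0^\infty g_{ijl}(x)\,dx$ over these triples.

\begin{lem}\label{lem:denom}
We have
\[
	\sum_{q\geq5}\ord_q(H)\log q\geq-5m^2\left(100.5-\frac{J_r}5\right)-o(m^2),
\]
where the sum runs over primes.
\end{lem}
\begin{proof}
By \eqref{eq:lcm}, the primes with $q^2\leq103m$ contribute at least $-O(m^{3/2}\log m)$. The primes $q>103m$ contribute a non-negative amount.

Let $g$ be the sum of $g_{000}$ and the functions listed in Table~\ref{tab:areas}. At most one summand is positive at any point. So for the remaining primes, Lemma~\ref{lem:oneprime} gives
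\[
	\ord_q(H)\geq-m\bigl(5-g(q/m)\bigr)-1.
\]
The function $g$ is continuous and piecewise linear. By the prime number theorem, with an effective error term, these primes contribute at least
\[
	-m^2\int_0^{103}\bigl(5-g(x)\bigr)\,dx-o(m^2).
\]
Since $\int_0^{103}g_{000}(x)\,dx=12.5$, the integral is at most $502.5-J_r$.
\end{proof}

\section{An upper bound for the determinant}\label{sec:upper}

We write $\Delta(u_1,\dots,u_n)=\prod_{i<j}(u_j-u_i)$. The following facts are classical; see \cite[Chapters II and IV]{Szego}.

\begin{knownlem}[Heine; Jacobi]\label{lem:classical}
Let $W$ be a positive weight on a bounded interval, and let $h_i$ be the squared norm of its monic orthogonal polynomial of degree $i$. Then
\[
	\det\left(\int u^{i+j}W(u)\,du\right)_{0\leq i,j<n}
	=\frac1{n!}\int\Delta(u_1,\dots,u_n)^2\prod_{i=1}^nW(u_i)\,du_i
	=\prod_{i=0}^{n-1}h_i.
\]
For $W(u)=u^A(1-u)^B$ on $(0,1)$ with $A,B\geq0$ we have
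\[
	\frac{h_i}{h_{i-1}}=\frac{i(i+A)(i+B)(i+A+B)}{(2i+A+B)^2\bigl((2i+A+B)^2-1\bigr)}\qquad(i\geq1).
\]
\end{knownlem}

We use the second part in the following form.

\begin{lem}\label{lem:jacobi}
Let $A,B\geq1$ and suppose that $A/B$ and $B/A$ are at most $4.75$. Let $W$ be a positive multiple of $u^A(1-u)^B$ on $(0,1)$. Then
\[
	h_i\leq2\,i!\left(\frac{AB}{(A+B)^3}\right)^i\max W\qquad(i\geq 0).
\]
\end{lem}
\begin{proof}
The hypothesis implies $1/A+1/B\leq7/(A+B)$. By the inequality of arithmetic and geometric means, applied to four factors one of which is $1$, we obtain
\[
	\left(1+\frac iA\right)\left(1+\frac iB\right)\left(1+\frac i{A+B}\right)\leq\left(1+\frac{2i}{A+B}\right)^4.
\]
Lemma~\ref{lem:classical} now yields
\[
	\frac{h_i}{h_{i-1}}\leq\frac{iAB}{(A+B)^3}\left(1-\frac1{(2i+A+B)^2}\right)^{-1}.
\]
The product of the last factors over all $i\geq1$ is less than $2$, and $h_0\leq\max W$.
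\end{proof}

Next we introduce the constants in the upper bound. The function
\[
	\ell(u)=r\log u+s\log|u-1|+20\log(9-u)
\]
has one critical point $u_0\in(0,1)$ and one critical point $v_0\in(1,9)$. They are the roots of
\[
	93u^2-(677+r)u+9r=0.
\]
We put $L_1=\ell(u_0)$, $L_2=\ell(v_0)$ and $D=v_0-u_0$, and further
\[
	\rho_1=\begin{cases}(r-3)s/70^3&\text{if }r\geq27,\\ 4/(27s)&\text{if }r<27,\end{cases}
	\qquad
	\rho_2=\frac{v_0(9-v_0)^2}{180},\qquad
	\lambda_i=\log(5\rho_i)-\frac32.
\]
Finally, we define
\begin{align*}
	c&=\tfrac12(L_1+L_2)+\tfrac52\log D+\tfrac58(\lambda_1+\lambda_2)-\tfrac54\log2+0.03,\\
	\mu_0&=L_2-L_1+\tfrac52(\lambda_2-\lambda_1),\\
	w&=10\log D-\tfrac52(\lambda_1+\lambda_2)-\tfrac52(3-\log4),
\end{align*}
and
\begin{equation}\label{eq:Psi}
	\Psi_r(\mu)=c+\frac\mu2+\frac{(\mu-\mu_0)^2}{4w}.
\end{equation}
The numerical values are in Table~\ref{tab:constants}. They show that for every $r$ in \eqref{eq:r} we have $w>0$ and
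\begin{equation}\label{eq:crude}
	u_0<0.72,\quad \frac{u_0^2}{r-3}<0.011,\quad v_0<7.24,\quad D>6.4,\quad
	\rho_2<0.14,\quad 76<\frac{20v_0}{9-v_0}<83.
\end{equation}

\begin{lem}\label{lem:upper}
We have $\log H\leq5m^2\,\Psi_r(\mu)+O(m\log m)$.
\end{lem}
\begin{proof}
\emph{Step 1: Splitting the integral.}
We apply Lemma~\ref{lem:classical} to the weight defining $\cL$ and sort the variables according to whether they lie in $(0,1)$ or in $(1,9)$. This gives
\begin{equation}\label{eq:split}
	H=\sum_{h=0}^Kd^h|M-d|^{K-h}I_h,
\end{equation}
where
\[
	I_h=\frac1{(K-h)!\,h!}\int\Delta(\mathbf u)^2\Delta(\mathbf v)^2
	\prod_{i,j}(v_j-u_i)^2\prod_i|F(u_i)|\prod_jF(v_j)\,d\mathbf u\,d\mathbf v.
\]
Here $\mathbf u=(u_1,\dots,u_{K-h})$ runs over $(0,1)^{K-h}$ and $\mathbf v=(v_1,\dots,v_h)$ over $(1,9)^h$. We fix $h$ and put $\theta=h/K$.

\smallskip
\emph{Step 2: Separating the variables.}
For $0<x<y$ and $0<x_0<y_0$ we have
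\begin{equation}\label{eq:tangent}
	y-x\leq(y_0-x_0)\left(\frac y{y_0}\right)^{y_0/(y_0-x_0)}\left(\frac x{x_0}\right)^{-x_0/(y_0-x_0)}.
\end{equation}
Indeed, $y/y_0$ is the arithmetic mean of $(y-x)/(y_0-x_0)$ and $x/x_0$ with weights $1-x_0/y_0$ and $x_0/y_0$, so it is at least their weighted geometric mean.

We apply \eqref{eq:tangent} to the factors $9-u_i$, $v_j-1$ and $v_j-u_i$, taking for $(x_0,y_0)$ the pairs $(u_0,9)$, $(1,v_0)$ and $(u_0,v_0)$ respectively. The factor $|u-1|^\eps$ of $F$ is simply bounded by $8$. Then the integrand of $I_h$ is at most
\[
	8^KD^{2h(K-h)}e^{m(K-h)L_1+mhL_2}\cdot
	\Delta(\mathbf u)^2\prod_iW_1(u_i)^m\cdot\Delta(\mathbf v)^2\prod_jW_2(v_j)^m,
\]
where
\begin{align*}
	W_1(u)&=\left(\frac u{u_0}\right)^{\gamma_1}\left(\frac{1-u}{1-u_0}\right)^s,
	&\gamma_1&=\gamma_1^*-\frac{10\theta u_0}D,
	&\gamma_1^*&=r-\frac{20u_0}{9-u_0}=\frac{su_0}{1-u_0},\\
	W_2(v)&=\left(\frac v{v_0}\right)^{\gamma_2}\left(\frac{9-v}{9-v_0}\right)^{20},
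	&\gamma_2&=\gamma_2^*+\frac{10(1-\theta)v_0}D,
	&\gamma_2^*&=r+\frac{sv_0}{v_0-1}=\frac{20v_0}{9-v_0}.
\end{align*}
The two expressions for each $\gamma_i^*$ agree because $\ell'(u_0)=\ell'(v_0)=0$. From \eqref{eq:crude} we get
\begin{equation}\label{eq:gamma}
	r-3\leq\gamma_1\leq\gamma_1^*\leq r,\qquad 76<\gamma_2^*\leq\gamma_2<95.
\end{equation}

\smallskip
\emph{Step 3: The maxima of the weights.}
Regard $\log\max_{(0,1)}W_1$ as a function of $\gamma_1$. The maximum is attained at $u=\gamma_1/(\gamma_1+s)$. Hence this function and its derivative vanish at $\gamma_1^*$, and its second derivative is $s/(\gamma_1(\gamma_1+s))\leq1/(r-3)$. Similarly, $\log\max_{(0,9)}W_2$ and its derivative with respect to $\gamma_2$ vanish at $\gamma_2^*$, and its second derivative is at most $20/(\gamma_2^*(\gamma_2^*+20))=\rho_2/v_0^2$. By Taylor's formula and \eqref{eq:crude},
\begin{align}
	(1-\theta)\log\max W_1+\theta\log\max W_2
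	&\leq\frac{50}{D^2}\left(\theta^2(1-\theta)\frac{u_0^2}{r-3}+\theta(1-\theta)^2\rho_2\right)\notag\\
	&\leq\frac{50}{6.4^2}\cdot\frac4{27}\,(0.011+0.14)<0.03.\label{eq:max}
\end{align}

\smallskip
\emph{Step 4: The two Jacobi integrals.}
We enlarge the range of each $v_j$ to $(0,9)$ and rescale it to $(0,1)$. This produces the factor $81^{h^2/2}$. By \eqref{eq:gamma}, Lemma~\ref{lem:jacobi} applies with $(A,B)=(\gamma_1m,sm)$ and with $(A,B)=(\gamma_2m,20m)$.

For fixed $y>0$, the function $xy/(x+y)^3$ of $x>0$ has its maximum $4/(27y)$ at $x=y/2$ and decreases from there on. Since $r-3\geq s/2$ for $r\geq27$, it follows from \eqref{eq:gamma} that
\[
	\frac{\gamma_1s}{(\gamma_1+s)^3}\leq\rho_1,\qquad
	81\cdot\frac{20\gamma_2}{(\gamma_2+20)^3}\leq81\cdot\frac{20\gamma_2^*}{(\gamma_2^*+20)^3}=\rho_2.
\]
For $0\leq n\leq K$ and $\rho\in\{\rho_1,\rho_2\}$, Stirling's formula gives
\[
	\sum_{i<n}\log\left(i!\left(\frac{\rho}{m}\right)^i\right)=\frac{n^2}2\left(\log\frac{n\rho}m-\frac32\right)+O(m\log m),
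\]
with the convention $0\log0=0$. We use this for $n=5(1-\theta)m$ and $n=5\theta m$. Together with \eqref{eq:hyp} and \eqref{eq:max}, it shows that the logarithm of the $h$-th term in \eqref{eq:split} is at most $5m^2\Phi(\theta)+O(m\log m)$, where
\begin{align*}
	\Phi(\theta)={}&(1-\theta)(L_1+\mu)+\theta L_2+10\,\theta(1-\theta)\log D+0.03\\
	&+\tfrac52(1-\theta)^2\bigl(\lambda_1+\log(1-\theta)\bigr)+\tfrac52\theta^2(\lambda_2+\log\theta).
\end{align*}

\smallskip
\emph{Step 5: Maximizing over $\theta$.}
The function $\theta^2\log\theta+(1-\theta)^2\log(1-\theta)$ is symmetric about $1/2$, and its second derivative is $6+2\log(\theta(1-\theta))\leq6-2\log4$. Writing $\theta=1/2+x$, we can therefore bound it by $-\frac12\log2+(3-\log4)x^2$. Expanding in powers of $x$, we obtain
\[
	\Phi(\theta)\leq c+\frac\mu2+(\mu_0-\mu)x-wx^2\leq\Psi_r(\mu).
\]
The sum \eqref{eq:split} has only $K+1$ terms, so the lemma follows.
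\end{proof}

\section{Proof of Proposition \ref{prop:approx} (simultaneous approximation)}\label{sec:proofProp}

By Lemma~\ref{lem:pos} we have $\log H=\sum_q\ord_q(H)\log q$. Hence Lemmas~\ref{lem:23}, \ref{lem:denom} and~\ref{lem:upper} show that \eqref{eq:hyp} implies
\begin{equation}\label{eq:main}
	G_r(\alpha,\beta)\leq\Gamma_r(\mu)+o(1),
	\qquad\text{where}\quad
	\Gamma_r(\mu)=\Psi_r(\mu)+100.5-\frac{J_r}5.
\end{equation}

Each row of Table~\ref{tab:main} specifies $\sigma$, an interval $[\xi_1,\xi_2]$, and values of $r$ and $\mu$. For such a row we put
\[
	G(\xi)=G_r\bigl((\sigma-\xi)\mu,\ \xi\mu\bigr).
\]
The last three columns are obtained by substitution into \eqref{eq:G} and \eqref{eq:Psi}. In every row, $G(\xi_1)$ and $G(\xi_2)$ exceed $\Gamma_r(\mu)+0.05$. Since $G$ is concave, we have
\begin{equation}\label{eq:gap}
	G(\xi)>\Gamma_r(\mu)+0.05\qquad\text{for all }\xi\in[\xi_1,\xi_2].
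\end{equation}

\begin{table}[h]
\caption{Choice of parameters}\label{tab:main}
\begin{tabular}{llccccc}
\hline
$\sigma$ & $[\xi_1,\xi_2]$ & $r$ & $\mu$ & $\Gamma_r(\mu)<$ & $G(\xi_1)>$ & $G(\xi_2)>$\\ \hline
$1.5$ & $[0.5,\,0.56]$ & $53$ & $178$ & $257.49$ & $259.13$ & $259.36$\\
$1.5$ & $[0.56,\,0.6]$ & $49$ & $178$ & $259.42$ & $259.77$ & $259.68$\\
$1.5$ & $[0.6,\,0.63]$ & $46$ & $178$ & $259.67$ & $259.77$ & $259.80$\\
$1.5$ & $[0.63,\,0.67]$ & $43$ & $178$ & $259.06$ & $259.24$ & $259.40$\\
$1.5$ & $[0.67,\,0.78]$ & $37$ & $177$ & $254.01$ & $254.70$ & $254.15$\\
$1.5$ & $[0.78,\,0.81]$ & $31$ & $177$ & $257.70$ & $258.10$ & $258.17$\\
$1.5$ & $[0.9,\,0.963]$ & $20$ & $174$ & $254.11$ & $254.24$ & $254.32$\\
$1.5$ & $[0.963,\,1]$ & $16$ & $173$ & $254.03$ & $254.15$ & $254.26$\\ \hline
$1.51$ & $[0.82,\,0.835]$ & $30$ & $175$ & $256.72$ & $257.79$ & $257.19$\\
$1.51$ & $[0.835,\,0.867]$ & $27$ & $175$ & $257.17$ & $257.33$ & $257.25$\\
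$1.51$ & $[0.867,\,0.9]$ & $24$ & $175$ & $256.79$ & $256.90$ & $257.21$\\ \hline
\end{tabular}
\end{table}

Now suppose that $M,a,b$ satisfy the conditions in Proposition~\ref{prop:approx}. The admissible pair $(\sigma,\xi)$ is covered by some row of the table. We take $r$ and $\mu$ from that row and set
\[
	m=\left\lfloor\frac{\log N}\mu\right\rfloor,\qquad\alpha=(\sigma-\xi)\mu,\qquad\beta=\xi\mu.
\]
Then $e^{\mu m}\leq N\leq e^{200}e^{\mu m}$, so \eqref{eq:hyp} holds with $e^{200}C$ in place of $C$. The error term in \eqref{eq:main} is effective and does not depend on $\xi$. Thus \eqref{eq:main} contradicts \eqref{eq:gap} once $N$ exceeds an effectively computable bound depending only on $d$ and $C$. \qed

\section{Proof of Theorems \ref{thm:151} and \ref{thm:window} (bounds for $[N(N+d)]$)}\label{sec:proofThm}

Let $N\geq d$ and write $P_2=[N(N+d)]_2$ and $P_3=[N(N+d)]_3$. Since $\gcd(N,N+d)$ divides $d$, one of the numbers $N$, $N+d$ is divisible by a power $2^a\geq P_2/d$, and one of them is divisible by a power $3^b\geq P_3/d$. In particular,
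\begin{equation}\label{eq:trivial}
	P_2\leq2dN\qquad\text{and}\qquad P_3\leq2dN.
\end{equation}
In this section, ``large'' means larger than an effectively computable constant depending on $d$.

\begin{lem}\label{lem:both}
Let $N$ be large and let $(\sigma,\xi)$ be admissible. Then the inequalities
\[
	P_2\geq\frac{N^\xi}{2d}\qquad\text{and}\qquad P_3\geq\frac{N^{\sigma-\xi}}{2d}
\]
do not both hold.
\end{lem}
\begin{proof}
Assume that they do. Then $2^a3^b\geq N^{\sigma}/(4d^4)>N+d$, so neither of the numbers $N$, $N+d$ is divisible by both $2^a$ and $3^b$. If $3^b\mid N+d$ and $2^a\mid N$, we take $M=N+d$. If $3^b\mid N$ and $2^a\mid N+d$, we take $M=-N$. In both cases we contradict Proposition~\ref{prop:approx} with $C=2d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $N$ be large with $P_2P_3\geq N^{3/2}$, and write $P_2=N^\eta$. Let $\xi$ be the point of $[1/2,1]$ closest to $\eta$. Then both inequalities of Lemma~\ref{lem:both} hold with $\sigma=3/2$. This is clear if $\xi=\eta$, and it follows from \eqref{eq:trivial} if $\eta>1$ or $\eta<1/2$. Hence $(3/2,\xi)$ is not admissible. This means that $0.81<\xi<0.9$, and so $\eta=\xi$.
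\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:151}]
Assume that $N$ is large and $P_2P_3\geq N^{1.51}$. By Theorem~\ref{thm:window} we have $P_2=N^\eta$ with $0.81<\eta<0.9$. If $\eta\geq0.82$, then we contradict Lemma~\ref{lem:both} with $(\sigma,\xi)=(1.51,\eta)$. If $\eta<0.82$, then $P_2>N^{0.81}$ and $P_3>N^{0.69}$, and we contradict Lemma~\ref{lem:both} with $(\sigma,\xi)=(1.5,0.81)$.
\end{proof}

\section{Proof of Corollaries \ref{cor:binom} and \ref{cor:pillai}}\label{sec:proofCor}

\begin{proof}[Proof of Corollary \ref{cor:binom}]
Let $n\geq6$. We have $6U=[n(n-1)(n-2)]$, and exactly one of the three factors is divisible by $3$. We claim that there is an integer $N$ with
\begin{equation}\label{eq:reduce}
	\frac{n-2}2\leq N\leq n-1\qquad\text{and}\qquad 6U=t\,[N(N+1)],\quad t\in\{1,2,4\}.
\end{equation}
If $n$ is odd, then one of $n$, $n-2$ is coprime to $6$. We omit it and get $t=1$. If $n$ is even, then one of $n$, $n-2$ is congruent to $2$ modulo $4$. If this number is not divisible by $3$, we omit it and get $t=2$. Otherwise $n-1$ is coprime to $6$, and we take $N=(n-2)/2$ and $t=4$. This proves \eqref{eq:reduce}.

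For large $n$, Theorem~\ref{thm:151} now gives $U<N^{1.51}<n^{1.51}$. Assume in addition that $U\geq V$. Then $(6U)^2\geq6n(n-1)(n-2)$. If $t\leq2$, we obtain
\[
	[N(N+1)]^2\geq\tfrac32n(n-1)(n-2)\geq(n-1)^3\geq N^3.
\]
If $t=4$, we obtain $[N(N+1)]^2\geq\frac38(2N)^3>N^3$. In both cases Theorem~\ref{thm:window} yields $N^{0.81}<[N(N+1)]_2<N^{0.9}$.

By \eqref{eq:reduce}, the numbers $[U]_2$ and $[N(N+1)]_2$ differ by a factor of at most $2$. Thus $n^{0.8}<[U]_2<n^{0.91}$ for large $n$. Finally, in this situation $[U]_3=U/[U]_2<n^{0.71}<[U]_2$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pillai}]
Put $N=\min\{2^ax,\,3^by\}$, so that $N(N+d)=2^a3^bxy$. For $N\geq N_0$, Theorem~\ref{thm:151} gives
\[
	xy\geq\frac{N(N+d)}{[N(N+d)]}>\frac{N+d}{N^{0.51}}>(N+d)^{0.49}.
\]
For $N<N_0$ we use $xy\geq1$. So we may take $c_0=(N_0+d)^{-0.49}$.
\end{proof}

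\begin{thebibliography}{10}

\bibitem{BFT}
M.~A. Bennett, M.~Filaseta, and O.~Trifonov.
\newblock On the factorization of consecutive integers.
\newblock {\em J. Reine Angew. Math.}, 629:171--200, 2009.

\bibitem{Beukers}
F.~Beukers.
\newblock Fractional parts of powers of rationals.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 90:13--20, 1981.

\bibitem{Bezivin}
J.-P. B\'ezivin.
\newblock Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere.
\newblock {\em Math. Nachr.}, 190:31--42, 1998.

\bibitem{BEG}
Y.~Bugeaud, J.-H. Evertse, and K.~Gy\H{o}ry.
\newblock $S$-parts of values of univariate polynomials, binary forms and decomposable forms at integral points.
\newblock {\em Acta Arith.}, 184:151--185, 2018.

\bibitem{Chudnovsky}
G.~V. Chudnovsky.
\newblock On the method of Thue--Siegel.
\newblock {\em Ann. of Math. (2)}, 117:325--382, 1983.

\bibitem{EEES}
E.~F. Ecklund, Jr., R.~B. Eggleton, P.~Erd\H{o}s, and J.~L. Selfridge.
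\newblock On the prime factorization of binomial coefficients.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 26:257--269, 1978.

\bibitem{GV}
S.~S. Gross and A.~F. Vincent.
\newblock On the factorization of $f(n)$ for $f(x)$ in $\Z[x]$.
\newblock {\em Int. J. Number Theory}, 9:1225--1236, 2013.

\bibitem{Guy}
R.~K. Guy.
\newblock {\em Unsolved Problems in Number Theory}.
\newblock Springer, New York, third edition, 2004.

\bibitem{Mahler}
K.~Mahler.
\newblock {\em Lectures on Diophantine Approximations. Part I: $g$-adic Numbers and Roth's Theorem}.
\newblock University of Notre Dame Press, 1961.

\bibitem{Sylvester}
J.~J. Sylvester.
\newblock On arithmetical series.
\newblock {\em Messenger of Math.}, 21:1--19, 87--120, 1892.

\bibitem{Szego}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock American Mathematical Society, Providence, fourth edition, 1975.

\bibitem{Zudilin2007}
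W.~Zudilin.
\newblock A new lower bound for $\|(3/2)^k\|$.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 19:311--323, 2007.

\bibitem{Zudilin2017}
W.~Zudilin.
\newblock A determinantal approach to irrationality.
\newblock {\em Constr. Approx.}, 45:301--310, 2017.

\end{thebibliography}

\section*{Appendix}

An entry $ijl\colon A$ in Table~\ref{tab:areas} means that $\int_0^\infty g_{ijl}(x)\,dx\geq A$, and $J_r$ is the sum of the entries in a row. The triples are written for $r<s$. For $r>s$ one interchanges $i$ and $j$, so that $J_r=J_{73-r}$.

Each integral is the area of a polygon. For example, for $(r,s)=(27,46)$ the graph of $g_{121}$ has the vertices
\[
	(19.6,\,0),\quad(20,\,2),\quad(20.6,\,4.4),\quad(23,\,2),\quad(71/3,\,0),
\]
and the area below it is $0.4+1.92+7.68+2/3>10.66$.

\begin{table}[h]
\caption{The areas used in Lemma~\ref{lem:denom}}\label{tab:areas}
\begin{tabular}{clc}
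\hline
$(r,s)$ & triples and areas & $J_r$\\ \hline
$(16,57)$ & 010: 46.25,\quad 131: 7.31,\quad 141: 2.58,\quad 152: 0.56,\quad 262: 0.82 & $57.52$\\[2pt]
$(20,53)$ & 010: 26.25,\quad 121: 5.75,\quad 131: 8.75,\quad 252: 2.40,\quad 262: 0.60, & $44.35$\\
          & 383: 0.60 & \\[2pt]
$(24,49)$ & 010: 6.25,\quad 120: 0.37,\quad 121: 11.75,\quad 131: 2.08,\quad 241: 0.18, & $23.14$\\
          & 242: 1.30,\quad 252: 0.79,\quad 352: 0.18,\quad 363: 0.24 & \\[2pt]
$(27,46)$ & 121: 10.66,\quad 231: 2.04,\quad 242: 0.76,\quad 342: 0.05,\quad 352: 1.46, & $15.53$\\
          & 473: 0.56 & \\[2pt]
$(30,43)$ & 121: 7.91,\quad 231: 3.44,\quad 342: 2.18,\quad 463: 0.45 & $13.98$\\[2pt]
$(31,42)$ & 110: 2.08,\quad 121: 6.66,\quad 221: 1.04,\quad 231: 2.36,\quad 342: 2.63 & $14.77$\\[2pt]
$(36,37)$ & 110: 21,\quad 221: 10.5 & $31.50$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:constants} contains the constants of Section~\ref{sec:upper}, each to within one unit in the last place shown.

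\begin{table}[h]
\caption{The constants used in Lemma~\ref{lem:upper}}\label{tab:constants}
\begin{tabular}{cccrcccc}
\hline
$r$ & $u_0$ & $v_0$ & \multicolumn{1}{c}{$L_1$} & $L_2$ & $c$ & $\mu_0$ & $w$\\ \hline
$16$ & $0.21393$ & $7.23768$ & $5.069$ & $147.346$ & $75.361$ & $151.958$ & $34.994$\\
$20$ & $0.26782$ & $7.22680$ & $0.470$ & $147.941$ & $73.388$ & $156.997$ & $34.693$\\
$24$ & $0.32188$ & $7.21576$ & $-3.023$ & $148.538$ & $71.972$ & $160.917$ & $34.375$\\
$27$ & $0.36253$ & $7.20736$ & $-4.985$ & $148.985$ & $71.241$ & $163.191$ & $34.127$\\
$30$ & $0.40329$ & $7.19886$ & $-6.417$ & $149.434$ & $70.768$ & $164.967$ & $33.908$\\
$31$ & $0.41690$ & $7.19601$ & $-6.781$ & $149.583$ & $70.664$ & $165.455$ & $33.845$\\
$37$ & $0.49879$ & $7.17863$ & $-7.798$ & $150.482$ & $70.604$ & $167.313$ & $33.555$\\
$43$ & $0.58112$ & $7.16082$ & $-6.836$ & $151.384$ & $71.496$ & $167.344$ & $33.411$\\
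$46$ & $0.62245$ & $7.15174$ & $-5.597$ & $151.835$ & $72.307$ & $166.660$ & $33.396$\\
$49$ & $0.66390$ & $7.14255$ & $-3.828$ & $152.287$ & $73.372$ & $165.491$ & $33.422$\\
$53$ & $0.71935$ & $7.13011$ & $-0.593$ & $152.891$ & $75.210$ & $163.136$ & $33.535$\\ \hline
\end{tabular}
\end{table}

\end{document}
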